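\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the trichotomy for countable, stable,
unsuperstable theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\Rinfty}{\mathbf{R}^\infty}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\stp}{\mathrm{stp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\renewcommand{\phi}{\varphi}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\maketitle

\begin{abstract}
Laskowski and Shelah proved that a countable, stable, unsuperstable theory
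has the dimensional order property, is deep, or has an abelian group witness
to unsuperstability. We derive their theorem, including its description of
the generic type of the witness, from textbook stability theory by examining
one tree of local types.
\end{abstract}

\section{Introduction}

There are two familiar examples of stable theories that are not superstable.
One is the theory of a sequence of equivalence relations, each of which cuts
every class of its predecessor into infinitely many pieces. This theory is
deep. The other is the theory of an abelian group with a descending chain of
subgroups, each of infinite index in the one before. Laskowski and
Shelah~\cite[Theorem~4.3]{LS} showed that every countable, stable,
unsuperstable theory without the dimensional order property (DOP) resembles
one of the two: either it is deep, or it has a good witness in the sense of
the next definition. Call a formula \emph{small} if its $R^\infty$-rank is an
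ordinal. A partial type is small if it implies a small formula, and is
\emph{large} otherwise.

\begin{Definition}\label{witness}
A descending chain $\langle A_n:n\in\omega\rangle$ of definable abelian
groups is an \emph{abelian group witness to unsuperstability} if all the
indices $[A_n:A_{n+1}]$ are infinite and $\bigcap_nA_n$ is connected, with a
regular generic type $q$. We call it a \emph{good witness} if moreover $q$ is
\emph{$\Rinfty$-minimal} (it is large and its forking extensions are small)
and \emph{foreign to $\Rinfty$} (it is orthogonal to every small type).
\end{Definition}

The proof in \cite{LS} develops a theory of regular ideals and of chains of
models that are full for such an ideal. It then appeals to two substantial
theorems. The first, from \cite{LSdec}, says that a countable, shallow theory
with NDOP has NDIDIP. The second is Hrushovski's theorem on almost orthogonal
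regular types~\cite{Hr89}. The proof below uses none of these. In Section~2 we
define a tree of local types, every branch of which is $\Rinfty$-minimal and
foreign to $\Rinfty$. In Section~3 we obtain a good witness from such a type
as a stabilizer in an ordinary binding group. In Section~4 we make one case
distinction on the tree. Either some branch is itself a deep chain, or a
branch can be grown alternately from the two sides of an independent pair of
models, and then NDOP supplies the hypothesis of Section~3. This case
distinction is the main new point. We do not treat the other application of
regular ideals given in \cite[Theorem~4.4]{LS}.

Several ideas are borrowed. From \cite{LS} we take the construction of a
minimal type by minimizing local ranks (a variant of the construction of
locally isolated types~\cite{La}), the plan of playing its
$\aleph_1$-isolation against nonorthogonality, and the reason why the indices
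are infinite. That this situation should produce a group is Hrushovski's
insight~\cite{Hr89}, and Lemma~\ref{action} is an elementary substitute for
his theorem in the case at hand. Its last step is a stabilizer argument in
the style of~\cite{HP}. Commutativity is proved by the method of
Reineke~\cite{Re} and Poizat~\cite{Po}.

We assume the basic theory of forking, orthogonality and generic types, as in
\cite[Chapter~1]{Pi}. The results we quote beyond this are stated as
Facts~\ref{rank}, \ref{orth} and \ref{groups}.
\textbf{From now on $T=T^{\rm eq}$ is countable, stable and unsuperstable.}
Thus `a-saturated' means $\aleph_1$-saturated, and `a-prime' refers to this
class of models. A \emph{global type} is a complete type over the monster
model $\C$. It is \emph{based on} $D$ if it is definable over $D$. We write
$p\perp D$ if $p$ is orthogonal to every type over $\acl(D)$. NDOP says that
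whenever $K_0$ and $K_1$ are a-saturated and independent over a common
a-saturated submodel, each nonalgebraic type over an a-prime model over
$K_0K_1$ is nonorthogonal to $K_0$ or to $K_1$. The words `small' and `large'
are also applied to type-definable sets, and never refer to cardinality.

\section{Large types and nodes}

The following properties of $R^\infty$ are standard; see \cite{Sh} or
\cite[Chapter~1]{Pi}.

\begin{Fact}\label{rank}
\begin{enumerate}
\item In each sort the small formulas form an automorphism-invariant ideal
containing the algebraic formulas. So every large partial type extends to a
large global type. As $T$ is unsuperstable, some sort is large.
\item Nonforking extensions of large complete types are large.
\item $U\le R^\infty$. In particular, a complete type that forks over every
finite subset of its domain is large.
\item A large formula lies in unboundedly many large global types. So, for
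any set $D$, it lies in one that forks over $D$.
\end{enumerate}
\end{Fact}

\begin{Lemma}\label{union}
If $Y$ is a small definable set and $\{Z_b:b\in Y\}$ is a definable family of
small sets, then $Z=\bigcup_{b\in Y}Z_b$ is small. In particular, definable
images and finite products of small sets are small.
\end{Lemma}

\begin{proof}
Let everything be defined over $D$. If $a\in Z_b$, Lascar's inequality gives
$U(a/D)\le U(a/Db)\oplus U(b/D)<\infty$. If $Z$ were large, repeated use of
Fact~\ref{rank}(4) would give a descending sequence of large definable
subsets of $Z$, each forking over the union of $D$ and the parameters of its
predecessors. A point $a$ of their intersection would have $U(a/D)=\infty$.
\end{proof}

\begin{Definition}
A global type $p$ is \emph{minimal over $D$} if it is the unique large global
extension of $p|D$, and \emph{minimal} if this holds for some $D$. It is
\emph{foreign} if it is orthogonal to every small type.
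\end{Definition}

By Fact~\ref{rank}(1,2), $p$ is minimal over $D$ exactly when $p$ is based on
$D$ and $p|D$ is $\Rinfty$-minimal. It is then minimal over any other base
$D'$: given a large extension $\tp(a/E)$ of $p|D'$, conjugate over $D'$ so
that $aE\ind_{D'}D$, and $\tp(a/ED)$ becomes a large extension of $p|D$.

For $p$ based on $D$, being foreign means that whenever $E\supseteq D$ and
$\tp(b/E)$ is small, $p|E\vdash p|Eb$. A minimal, foreign type is orthogonal
to its forking extensions, and so is regular.

Fix a variable $x$ of a large sort. List the $L$-formulas $\delta(x,y)$, with
$y$ arbitrary, in order type $\omega$, and let $\Delta_n$ consist of the
first $n$ of them. By a \emph{$\Delta_n$-type} we mean a maximal consistent
set of instances of these formulas and their negations, with parameters
in~$\C$.

\begin{Definition}
A \emph{node of level $n$} is an isolated point $\pi$ of the space of large
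$\Delta_n$-types. A finite conjunction $\phi$ of members of $\pi$
\emph{isolates} $\pi$ if no other large $\Delta_n$-type implies $\phi$.
\end{Definition}

If $\phi$ isolates $\pi$, then every large global type containing $\phi$
extends $\pi$. The nodes form a tree under inclusion, whose root is the empty
type, and automorphisms of $\C$ act on this tree. By definability of types a
node has a canonical parameter, which is a single element of $\C$. We identify
the two in expressions such as $\pi\in M$ or $\stp(\pi'/\pi)$. Note that
$\pi\subseteq\pi'$ implies $\pi\in\dcl(\pi')$, and that a global type
extending $\pi$ forks over $D$ whenever $\pi\notin\acl(D)$.

\begin{Lemma}\label{extend}
For every node $\pi$ and set $D$ there is a node $\pi'\supseteq\pi$ with
$\pi'\notin\acl(D)$.
\end{Lemma}

\begin{proof}
Let $\phi$ isolate $\pi$ and let $M\supseteq D$ be a model. By
Fact~\ref{rank}(4) there is a formula $\delta(x,b)$ dividing over $M$ such
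that $\phi\wedge\delta(x,b)$ is large. Choose $m$ above the level of $\pi$
with $\delta\in\Delta_m$. By stability, every point in the space of
$\Delta_m$-types has a Cantor--Bendixson rank. Among the large
$\Delta_m$-types implying $\phi\wedge\delta(x,b)$, let $\pi'$ have least
rank. Then $\pi'$ is a node, and it extends $\pi$ because it implies $\phi$.
If we had $\pi'\in M$, then $\pi'$ would contain all $M$-conjugates of
$\delta(x,b)$ and so would be inconsistent.
\end{proof}

\begin{Lemma}\label{branch}
Let $\pi_0\subsetneq\pi_1\subsetneq\cdots$ be nodes, isolated by formulas
$\phi_0,\phi_1,\dots$ over a set $C$. Then $p=\bigcup_n\pi_n$ is a global
type that is minimal over $C$ and foreign.
\end{Lemma}

\begin{proof}
The levels tend to infinity, so $p$ is complete, and it is large because each
$\pi_n$ is. A large global extension of $p|C$ contains each $\phi_n$, hence
extends each $\pi_n$. So $p$ is minimal over $C$.

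Let $E\supseteq C$, let $a\models p|E$, and let $\tp(b/E)$ be small. Suppose
that $\theta(a,b)$ holds for some $L(E)$-formula $\theta$ with
$\theta(x,b)\notin p$. As $p$ is definable over $E$, there is a small
$\psi(y)\in\tp(b/E)$ such that $\neg\theta(x,b')\in p$ for all
$b'\models\psi$. For $n$ large enough, all these formulas $\neg\theta(x,b')$
lie in $\pi_n$. Then $\phi_n(x)\wedge\theta(x,b')$ lies in no large global
type, and so is small. By Lemma~\ref{union},
\[\phi_n(x)\wedge\exists y\,(\psi(y)\wedge\theta(x,y))\]
is small. But this formula belongs to $\tp(a/E)\subseteq p$, a contradiction.
\end{proof}

\section{Minimal types and witnessing groups}

For the first fact see \cite[Chapter~1, \S4]{Pi} or
\cite[Chapters V and X]{Sh}.

\begin{Fact}\label{orth}
Let $K$ be an a-saturated model.
\begin{enumerate}
\item Suppose that $K\subseteq B$ and $c\ind_KB$. If $\tp(a/B)$ is implied by
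countably many of its formulas, or if $a$ lies in an a-prime model over $B$,
then $c\ind_KBa$.
\item Nonorthogonal types over $K$ have realizations that are dependent
over~$K$.
\item Let $p$ be based on $B$, and let $D=\acl(D)\subseteq B$. If $p\perp D$
and $B\ind_DE$, then $p\perp E$. If $p\not\perp D$ and $\sigma$ is an
automorphism over $D$ with $B\ind_D\sigma(B)$, then $p\not\perp\sigma(p)$.
\end{enumerate}
\end{Fact}

\begin{Fact}\label{groups}
\begin{enumerate}
\item {\rm(Binding groups, \cite[7.4.6 and 7.4.8]{Pi}.)} Let $Q$ be
type-definable over $B=\acl(B)$, and let $\tp(a/B)$ be nonorthogonal to a
type concentrating on $Q$. Then $\tp(b/B)$ is $Q$-internal for some
$b\in\dcl(Ba)\setminus B$. For such $b$, a type-definable group acts
definably and faithfully on the realizations of $\tp(b/B)$, and realizations
with the same type over $B\cup Q$ lie in the same orbit.
\item {\rm(\cite[Theorem~2]{Hr90}.)} Every type-definable group is a subgroup
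of a definable group.
\item {\rm(\cite{BS}.)} In a type-definable group, the intersections of
members of a uniformly relatively definable family of subgroups satisfy the
descending chain condition.
\end{enumerate}
\end{Fact}

We first check that a minimal, foreign generic type accounts for everything
in Definition~\ref{witness}.

\begin{Lemma}\label{subsequence}
Let $A_0\ge A_1\ge\cdots$ be definable groups whose intersection $A$ is
connected, with a minimal, foreign generic type $q$. Then some subsequence is
a good witness.
\end{Lemma}

\begin{proof}
Work over parameters that define the groups and over which $q$ is minimal.
Let $t$ be any large global type in $A$, based on $E$ say, and let
$k\models q|E$. The translate $tk$ is large and extends $q|E$, so $tk=q$ and
$t=q$. Thus $q$ is the only large global type in $A$.

Fix $n$. If $[A_n:A_m]$ were finite for all $m>n$, then $A$ would have at
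most $2^{\aleph_0}$ cosets in $A_n$, and each global type in $A_n$ would
concentrate on one of them. The large set $A_n$ would then carry at most
$2^{\aleph_0}$ large global types, contrary to Fact~\ref{rank}(4). So along a
subsequence all indices are infinite. It remains to prove that $A$ is abelian,
for then so are all but finitely many $A_n$, by compactness.

Suppose that $h\in A$ is not central. Its centralizer $C_A(h)$ is a proper
subgroup, so it does not carry $q$ and is therefore small. Let $h\in E$ and
$k\models q|E$. The conjugate $h^k$ determines the coset $C_A(h)k$, so $k$
has small type over $E\cup\{h^k\}$. Since $q$ is foreign, $\tp(h^k/E)$ must
be large, and hence equals $q|E$. As $E$ was arbitrary, all noncentral
elements are conjugate. If their squares were central, then $A/Z(A)$ would be
abelian with two conjugacy classes, hence cyclic, and $A$ would be abelian.
So their squares are noncentral, and in particular $h\ne h^{-1}$. Choose
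$u\in A$ with $h^u=h^{-1}$. Then $h\in C_A(u^2)\setminus C_A(u)$. Thus $u$ is
noncentral, and by conjugacy
$C_A(u)\subsetneq C_A(u^2)\subsetneq C_A(u^4)\subsetneq\cdots$, contradicting
stability.
\end{proof}

\begin{Lemma}\label{action}
Let $p$ be foreign and minimal over $B$. If a type-definable group $G$ acts
definably, faithfully and transitively on the set $P$ of realizations of
$p|B$, then there is a good witness.
\end{Lemma}

\begin{proof}
By Fact~\ref{groups}(3), among the pointwise stabilizers of finite subsets of
$P$ there is one, $H$, that is minimal subject to having a large orbit $Hc$.
The stabilizer $H_c$ is a proper subgroup of $H$, so all its orbits are
small. By the same fact and faithfulness, some finite tuple $\bar d$ from $P$
has trivial stabilizer. The map $g\mapsto g\bar d$ embeds $H_c$ in a finite
product of its orbits, so $H_c$ is small.

Let $G^*\ge G$ be a definable group and let $Y\subseteq G^*$ be a small
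definable set containing $H_c$. By compactness, the map $g\mapsto gc$ on $H$
extends to a definable map $f$ on a definable subset of $G^*$ such that
$f(g)=f(g')$ implies $g^{-1}g'\in Y$. The fibres of $f$ are small, so by
Lemma~\ref{union} preimages of small sets are small. Let $D\supseteq B$
contain all parameters used so far. As $p$ is minimal over $B$, for $g\in H$
and $E\supseteq D$ we obtain
\begin{equation}\tag{$*$}
\tp(g/E)\text{ is large}\quad\Longleftrightarrow\quad gc\models p|E.
\end{equation}

The group $H$ is large because $Hc$ is. Start with a large complete type over
$D$ in $H$ and pass to large forking extensions for as long as possible,
taking unions at limits. By local character this stops. So, after enlarging
$D$ to a suitable algebraically closed set, there is a global type $s$ in $H$
that is minimal over $D$. It is also foreign. Indeed, if $E\supseteq D$,
$g\models s|E$ and $\tp(b/E)$ is small, then $gc$ realizes $p|E$ and hence
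$p|Eb$. So $\tp(g/Eb)$ is large by $(*)$, and equals $s|Eb$.

Let $A=\{h\in G^*:hs=s\}$. It is the intersection of the countably many local
stabilizers of $s$, hence of a descending sequence of $D$-definable groups.
Take independent realizations $g,g'$ of $s|D$ and put $h=g'g^{-1}$. Then
$\tp(h/Dg)$ is large, so $hc\models p|Dg$ by $(*)$. By symmetry of forking,
$g$ realizes $s$ over $D\cup\{hc\}$. Over this set $h$ has small type, since
it lies in a fibre of $f$. As $s$ is foreign, $g\models s|Dh$. The same
argument gives $g'\models s|Dh$. Since $hg=g'$, it follows that $h\in A$.

Consequently the global type $q=sg^{-1}$, which extends $\tp(h/Dg)$,
concentrates on $A$. It is fixed by all left translations from $A$, so $A$ is
connected with generic type $q$. Being a translate of $s$, the type $q$ is
minimal and foreign. Now apply Lemma~\ref{subsequence}.
\end{proof}

\begin{Proposition}\label{group}
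Let $p$ be foreign and minimal over a countable set $C$, and let $K$ be an
a-saturated model such that $p$ forks over $KF$ for every finite
$F\subseteq C$. If $p\not\perp K$, then there is a good witness.
\end{Proposition}

\begin{proof}
Put $B=\acl(KC)$. For each finite $F\subseteq C$ choose a formula in $p|B$
that forks over $KF$, and let $\Gamma$ consist of these formulas together
with $p|C$. Every completion of $\Gamma$ over $B$ forks over all finite
subsets of $B$. It is therefore large, and so equals $p|B$. Thus the
countable set $\Gamma$ implies $p|B$.

Choose a countable, algebraically closed $D\subseteq K$ with $C\ind_DK$ and
$p\not\perp D$, and an automorphism $\sigma$ over $D$ with
$\sigma(C)\subseteq K$. Then $r=\sigma(p)$ is minimal over $K$, and
$p\not\perp r$ by Fact~\ref{orth}(3). Let $Q$ be the set of realizations of
$r|B$.

We claim that $p|B$ has a unique extension to $B\cup Q$. Let $a\models p|B$,
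let $\bar c$ be a finite tuple from $Q$, and let $\bar c_0$ be a maximal
$B$-independent subtuple. Since $r$ is based on $K$ we have
$\bar c_0\ind_KB$, so $a\models p|B\bar c_0$ by Fact~\ref{orth}(1). Each
remaining entry of $\bar c$ has small type over $B\bar c_0$, by minimality of
$r$. As $p$ is foreign, $a\models p|B\bar c$. This proves the claim.

Apply Fact~\ref{groups}(1) to get $b=f(a)\notin B$, with $f$ definable over
$B$, and a group acting on the realizations of $\tp(b/B)$. By the claim the
action is transitive. Let $p'=f(p)$ be the global nonforking extension of
$\tp(b/B)$. It is foreign because $p$ is. Being nonalgebraic, it is
nonorthogonal to itself, and so it is large. Finally, if $a'\models p|B$ and
$f(a')$ has large type over $E\supseteq B$, then so does $a'$, whence
$a'\models p|E$ and $f(a')\models p'|E$. So $p'$ is minimal over $B$, and
Lemma~\ref{action} applies to it.
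\end{proof}

\section{The trichotomy}

\begin{Definition}
Let $\rho\subseteq\pi$ be nodes. We say that $\pi$ is \emph{sealed off from}
$\rho$ if $\stp(\pi'/\pi)\perp\rho$ for every node $\pi'\supseteq\pi$.
\end{Definition}

\begin{Lemma}\label{deep}
Suppose that every node has an extension that is sealed off from it. Then
there are a-saturated models $M_0\subsetneq M_1\subsetneq\cdots$ with
$\tp(M_{n+1}/M_n)\perp M_{n-1}$ for all $n\ge1$. Moreover, each $M_{n+1}$ is
a-prime over $M_n$ and a single element.
\end{Lemma}

\begin{proof}
Choose nodes $\pi_0\subseteq\pi_1\subseteq\cdots$ with $\pi_{n+1}$ sealed off
from $\pi_n$, and let $E=\{\pi_n:n\in\omega\}$. By Lemma~\ref{extend} some
nonalgebraic strong type over $\pi_{n+1}$ is orthogonal to $\pi_n$, so
$\pi_{n+1}\notin\acl(\pi_n)$.

Take an a-saturated $M_0\ni\pi_0$ independent from $E$ over $\pi_0$. Given
$M_n$, take $M_{n+1}$ a-prime over $M_n\pi_{n+1}$ and independent from $E$
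over this set. Since $\pi_n\in\dcl(\pi_{n+1})$, induction gives
$M_n\ind_{\pi_n}E$. Hence $\tp(\pi_{n+1}/M_n)$ is the nonforking extension of
$\stp(\pi_{n+1}/\pi_n)$, and in particular $M_{n+1}\ne M_n$. For $n\ge1$ this
type is orthogonal to $\pi_{n-1}$, and $\pi_n\ind_{\pi_{n-1}}M_{n-1}$, so it
is orthogonal to $M_{n-1}$ by Fact~\ref{orth}(3). By Fact~\ref{orth}(1,2) the
same holds for $\tp(M_{n+1}/M_n)$.
\end{proof}

\begin{Theorem}[Laskowski--Shelah]\label{main}
Every countable, stable, unsuperstable theory $T$ satisfies at least one of
the following.
\begin{enumerate}
\item $T$ has DOP.
\item $T$ has NDOP and is deep, in the sense that some strictly increasing
chain $\langle M_n:n\in\omega\rangle$ of a-saturated models has
$\tp(M_{n+1}/M_n)\perp M_{n-1}$ for all $n\ge1$.
\item $T$ has an abelian group witness to unsuperstability whose intersection
has a generic type that is $\Rinfty$-minimal and foreign to $\Rinfty$.
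\end{enumerate}
\end{Theorem}

\begin{proof}
Assume that (1) and (2) fail. By Lemma~\ref{deep} there is a node $\rho$ none
of whose extensions is sealed off from it. Let $M\ni\rho$ be a-saturated, let
$K_0$ and $K_1$ be $|M|^+$-saturated extensions of $M$ that are independent
over $M$, and let $N$ be a-prime over $K_0K_1$.

\medskip\noindent
\textbf{Claim.} Let $i<2$, let $\pi\supseteq\rho$ be a node, and let
$F\subseteq N$ be finite with $\pi\in F$. Then some node $\pi'\supseteq\pi$
lies in $N\setminus\acl(K_iF)$.

\medskip\noindent
\emph{Proof of the Claim.} As $\pi$ is not sealed off from $\rho$, there are
a node $\pi^*\supseteq\pi$ and a global type $r$ based on $\acl(\rho)$ with
$\stp(\pi^*/\pi)\not\perp r$. Conjugating over $\acl(\pi)$, we may assume
that $\pi^*\ind_\pi N$. By Fact~\ref{orth}(2), some $b^*\models r|N$ depends
on $\pi^*$ over $N$. Enlarging $F$ by finitely many elements of $N$, we may
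assume that $\tp(b^*/F\pi^*)$ forks over $\rho$.

The other model $K_{1-i}$ contains a Morley sequence in $r$ over $M$ of
length $\omega_1$. Since $K_0\ind_MK_1$, it is also a Morley sequence over
$K_i$. By local character one of its terms, $b$, realizes $r|K_iF$. In
particular $\tp(b/F)=\tp(b^*/F)$, so by saturation there is $\pi'\in N$ with
$\tp(b\pi'/F)=\tp(b^*\pi^*/F)$. Then $\pi'$ is a node extending $\pi$. Now
$\tp(b/F\pi')$ forks over $\rho$ while $\tp(b/\acl(K_iF))$ does not. So
$\pi'\notin\acl(K_iF)$, and the Claim is proved.

\medskip
A node $\pi\in N$ is isolated by a formula over $N$, since any conjugate over
$\pi$ of an isolating formula isolates it too. So, starting with $\pi_0=\rho$
and using the Claim for the two values of $i$ in turn, we obtain nodes
$\pi_0\subsetneq\pi_1\subsetneq\cdots$ and finite sets
$F_0\subseteq F_1\subseteq\cdots\subseteq N$ such that $F_n$ contains $\pi_n$
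and the parameters of a formula isolating it, and
\[\pi_{n+1}\notin\acl(K_iF_n)\qquad\text{for } i\equiv n\pmod 2.\]
By Lemma~\ref{branch}, $p=\bigcup_n\pi_n$ is foreign and minimal over the
countable set $C=\bigcup_nF_n$. By the displayed condition, $p$ forks over
both $K_0F$ and $K_1F$ for every finite $F\subseteq C$. Since $p$ is
nonalgebraic and based on $N$, NDOP gives $p\not\perp K_i$ for some $i<2$.
Proposition~\ref{group}, with $K=K_i$, now yields~(3).
\end{proof}

\end{document}
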